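\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert^2}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Seifert fibered spaces in $S^4$]{A short proof of the Issa--McCoy theorem on Seifert fibered spaces in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Issa and McCoy showed that if a Seifert fibered space $F(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ in standard form, with orientable base and positive generalized Euler invariant, embeds smoothly in $S^4$, then its exceptional fibers admit two partitions of a very restricted kind. They deduced that $e\le\frac{k+1}{2}$ and determined the spaces attaining this bound. We give a short proof of these results and of their partial classification for $e=\frac k2$. The analysis of lattice embeddings is replaced by one inequality on the dual of the plumbing lattice, whose equality case produces the partitions.
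\end{abstract}

\maketitle

\section{Introduction}

A closed $3$-manifold $Y$ in $S^4$ cuts it into two pieces, and many obstructions to embedding come from comparing them. The oldest is due to Hantzsche \cite{Han}: the group $\tor H_1(Y)$ must be a \emph{direct double}, meaning that it is isomorphic to $G\oplus G$ for some $G$. In the smooth category, Donald \cite{Donald} glued a definite plumbing to each of the two pieces and applied Donaldson's theorem \cite{Donaldson} twice. Issa and McCoy \cite{IM} worked out what this says about Seifert fibered spaces with orientable base and non-zero generalized Euler invariant. Accounts of the subject can be found in \cite{AMP} and \cite{HillmanBook}.

The purpose of this paper is to give a simpler proof of their results. Throughout, $Y=F(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ is a Seifert fibered space over a closed connected orientable surface $F$ of any genus. We assume that $k\ge1$, that $p_j>q_j>0$ are coprime, and that
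\[
\eps:=e-\sum_{j=1}^k\frac{q_j}{p_j}>0.
\]
We write $m=\lcm(p_1,\dots,p_k)$. The main theorem is \cite[Theorem 1.1]{IM}.

\begin{restatable}[Issa--McCoy]{thm}{thmbound}\label{thm:bound}
A smooth embedding of $Y$ in $S^4$ can exist only if $e\le\frac{k+1}{2}$. When $e=\frac{k+1}{2}$, one exists exactly when, for some integer $a\ge2$,
\[
Y=F\Big(e;\frac{a}{a-1},\Big\{a,\frac{a}{a-1}\Big\}^{\times(e-1)}\Big).
\]
\end{restatable}

The same argument covers the next value of $e$, which is \cite[Theorem 1.2]{IM}.

\begin{restatable}[Issa--McCoy]{thm}{thmhalf}\label{thm:half}
Suppose that $e=\frac k2$ and that $Y$ embeds smoothly in $S^4$. Then there are reduced fractions $\frac pq,\frac rs>1$ with $\frac qp+\frac sr=1-\frac1{pr}$, and integers $n_1,n_2,n_3\ge0$, such that
\[
Y=F\Big(\frac k2;\frac pq,\frac rs,\Big\{\frac{p}{p-q},\frac pq\Big\}^{\times n_1},\Big\{\frac{r}{r-s},\frac rs\Big\}^{\times n_2},\Big\{pr,\frac{pr}{pr-1}\Big\}^{\times n_3}\Big).
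\]
Conversely, every space of this form with $n_3=0$ embeds smoothly in $S^4$.
\end{restatable}

Behind both theorems lies a general obstruction, \cite[Theorem 1.4]{IM}, which we also prove in full. To state it, put $\rho_j=q_j/p_j$ and call $\sum_{j\in C}\rho_j$ the \emph{weight} of a set $C$ of indices.

\begin{mydef}\label{def:part}
The space $Y$ is \emph{partitionable} if $\tor H_1(Y)$ is a direct double and $\{1,\dots,k\}$ has two partitions $P_1$ and $P_2$, with $e$ classes each, such that:
\begin{enumerate}[(a)]
\item in each partition, exactly one class has weight $1-\frac1m$;
\item all the remaining classes, called \emph{complementary}, have weight $1$;
\item no non-empty proper subset of $\{1,\dots,k\}$ is both a union of classes of $P_1$ and a union of classes of $P_2$.
\end{enumerate}
\end{mydef}

\begin{restatable}[Issa--McCoy]{thm}{thmpart}\label{thm:part}
Every $Y$ which admits a smooth embedding in $S^4$ is partitionable.
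\end{restatable}

Here is the idea. Let $\Lambda$ be the intersection lattice of the star-shaped plumbing bounded by $Y$. Projecting the central vertex $\nu$ onto the legs and onto their orthogonal complement splits it as an orthogonal sum
\[
\nu=w_0+w_1+\dots+w_k,\qquad \norm{w_0}=\eps,\qquad \norm{w_j}=\frac{q_j}{p_j}\quad(j\ge1).
\]
When $\tor H_1(Y)$ is a direct double, we show that every $x$ in the dual lattice $\Lambda^*$ satisfies
\begin{equation}\label{eq:key}
x\cdot\nu\le\norm{x},\quad\text{with equality only if $x$ is a sum of distinct $w_j$.}
\end{equation}
Donaldson's theorem supplies an orthonormal basis of $\Lambda\otimes\Q$ lying in $\Lambda^*$. By \eqref{eq:key}, up to signs, $\nu$ is the sum of $e$ of these basis vectors, and each of those is a sum of distinct $w_j$. This is the partition.

The proof in \cite{IM} obtains the partitions in several stages. It computes $H_1(Y)$ from determinantal divisors and $p$-adic valuations. It then invokes an inequality for embeddings of linear chains, \cite[Theorem 6]{IMdef}, which is the main technical result of a separate paper and rests on a case analysis and determinant estimates. A further argument shows that the resulting classes are disjoint, and condition (c) is obtained by constructing a null vector modulo $p$ for an augmented matrix \cite[Lemmas 5.3 and 5.4]{IM}. None of these steps is used here. The inequality \eqref{eq:key} comes from a one-paragraph induction. The homology computation is replaced by the remark that a cyclic direct double is trivial. Since \eqref{eq:key} identifies the unit vectors explicitly, disjointness follows from linear independence, and (c) follows by reading off one coefficient. Finally, treating $w_0$ like the other $w_j$ lets us read Theorems~\ref{thm:bound} and \ref{thm:half} from a single graph, with no induction on expansions.

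Several ingredients are due to others. Proposition~\ref{prop:lattices} is Donald's obstruction \cite[Theorem 3.6 and Corollary 3.9]{Donald}, which builds on work of Greene and Jabuka \cite{GJ}; we state it in the form dual to \cite[Theorem 5.2]{IM}. That the base orbifold determines $\eps$ for an embedded $Y$ goes back to Hillman \cite{Hillman}, and the formula $\eps=\frac1m$ appears in the proof of \cite[Lemma 4.4]{IM}. The embeddings in Theorem~\ref{thm:bound} were first found by Crisp and Hillman \cite{CH}. Our construction of them is the expansion construction of \cite[Lemma 1.6]{IM}, arranged so that it also raises the genus. Dual lattices of weighted trees also appear in recent work of Greene, Issa and McCoy on the Neumann--Zagier conjecture \cite{GIM}, \cite[\S3.6]{FP}, and we claim no priority for Lemma~\ref{lem:chain} as a statement about lattices.

Apart from standard facts on Seifert fibered spaces, plumbings and homology, the only result we use without proof is Donaldson's theorem.

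\subsection*{Structure}
Section~\ref{sec:plumbing} sets up the plumbing lattice. Sections~\ref{sec:splitting} and \ref{sec:homology} contain the homological input, and Theorem~\ref{thm:part} is proved in Section~\ref{sec:obstruction}. The necessary conditions in Theorems~\ref{thm:bound} and \ref{thm:half} are deduced in Section~\ref{sec:applications}, and the embeddings are built in Section~\ref{sec:embeddings}.

\subsection*{Conventions and notation}
Seifert invariants follow the conventions of \cite{IM}, whose results we number as in the 2018 arXiv version. The order of the fractions is immaterial, and $\{\cdots\}^{\times n}$ denotes $n$ repetitions. The assumption $k\ge1$ is implicit in \cite{IM}, as the example $S^3=S^2(1;\,)$ shows. Homology has integer coefficients unless others are indicated.

\section{The plumbing lattice and its dual}\label{sec:plumbing}

We begin with the standard description of $Y$ as the boundary of a plumbing; see \cite{NR}. A fraction $\frac pq>1$ has a unique expansion
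\[
\frac pq=[a_1,\dots,a_h]^-=a_1-\frac{1}{[a_2,\dots,a_h]^-}
\]
with integers $a_i\ge2$. Its \emph{linear chain} is the positive definite lattice with basis $v_1,\dots,v_h$ in which $\norm{v_i}=a_i$, $v_i\cdot v_{i+1}=1$, and all other pairs are orthogonal. We call $v_1$ the \emph{leading vertex}.

Form a star-shaped graph by joining a central vertex $\nu$, with $\norm\nu=e$, to the leading vertices of the chains for $\frac{p_1}{q_1},\dots,\frac{p_k}{q_k}$. These chains are its \emph{legs}. Let $X$ be the corresponding plumbing of disk bundles, with base $F$ at $\nu$ and base $S^2$ at the other vertices. Then $\partial X=Y$, the group $H_1(X)\cong H_1(F)$ is free, and $\Lambda=H_2(X)$ has the vertices as a basis. We orient them so that adjacent vertices pair to $+1$. The lattice $\Lambda$ is positive definite because $\eps>0$. Set
\[
V=\Lambda\otimes\Q,\qquad \Lambda^*=\{x\in V: x\cdot\Lambda\subseteq\Z\},\qquad T=\Lambda^*/\Lambda.
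\]
Duality identifies $H_2(X,Y)\cong H^2(X)$ with $\Lambda^*$, so the sequence of the pair gives an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\Lambda\longrightarrow\Lambda^*\xrightarrow{\ \partial\ }H_1(Y)\longrightarrow H_1(X).
\end{equation}
Since $T$ is finite and $H_1(X)$ is free, $T\cong\tor H_1(Y)$.

The \emph{leading dual vector} of a linear chain is the vector $w$ in its rational span with $w\cdot v_1=1$ and $w\cdot v_i=0$ for $i>1$. For the empty chain we put $w=0$. Let $w'$ be the leading dual vector of $v_2,\dots,v_h$. It has the same pairings with these vertices as $v_1$, so it is the orthogonal projection of $v_1$ onto their span. Hence $w=(v_1-w')/(a_1-\norm{w'})$ and $\norm w=1/(a_1-\norm{w'})$. By induction $\norm w=q/p$. Pairing a vector in the span with $w$ extracts its $v_1$-coefficient, so
\begin{equation}\label{eq:coeff}
\text{(coefficient of $v_1$ in $w$)}=\norm w=\frac qp.
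\end{equation}

Now write $V=V_0\oplus V_1\oplus\dots\oplus V_k$, where $V_j$ is the span of the $j$th leg for $j\ge1$ and $V_0$ is the line orthogonal to all the legs. Let $w_j$ be the component of $\nu$ in $V_j$. For $j\ge1$ this is the leading dual vector of the $j$th leg. Putting $\rho_0=\eps$, we obtain an orthogonal decomposition
\begin{equation}\label{eq:nu}
\nu=w_0+w_1+\dots+w_k,\qquad\norm{w_j}=\rho_j>0.
\end{equation}
For $C\subseteq\{0,\dots,k\}$ we write $w_C=\sum_{j\in C}w_j$. Thus $\norm{w_C}$ is the weight of $C$.

\section{Consequences of an embedding in $S^4$}\label{sec:splitting}

In this section we suppose that $Y$ is smoothly embedded in $S^4$, and we let $U_1$ and $U_2$ be the closures of the two components of its complement. By the Mayer--Vietoris sequence, the inclusions induce an isomorphism
\begin{equation}\label{eq:MV}
H_1(Y)\cong H_1(U_1)\oplus H_1(U_2).
\end{equation}
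Alexander duality and universal coefficients give $\tor H_1(U_1)\cong\tor H^2(U_2)\cong\tor H_1(U_2)$. This proves Hantzsche's result that $T$ is a direct double.

The smooth structure enters through Donaldson's theorem \cite{Donaldson}: \emph{if a closed oriented smooth $4$-manifold $W$ has positive definite intersection form, then $H_2(W)/\tor$ has an orthonormal basis.} There is no hypothesis on $\pi_1(W)$.

\begin{prop}\label{prop:lattices}
There are lattices $L_1$ and $L_2$ between $\Lambda$ and $\Lambda^*$, each with an orthonormal basis, such that $L_1\cap L_2=\Lambda$.
\end{prop}

\begin{proof}
Orient $U_i$ so that $\partial U_i=-Y$, and let $W_i=X\cup_YU_i$. By \eqref{eq:exact} the map $H_1(Y;\Q)\to H_1(X;\Q)$ is injective. The Mayer--Vietoris sequence then shows that $H_2(W_i;\Q)$ is spanned by classes from $X$ and from $U_i$. A class from $U_i$ is orthogonal to the classes from $X$. It is also orthogonal to the classes from $U_i$, because $U_i\subset S^4$. It is therefore zero in $H_2(W_i;\Q)$. So the map $V\to H_2(W_i;\Q)$ is onto, and since it preserves the pairing it is an isometry. In particular $W_i$ is positive definite.

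Let $L_i\subset V$ correspond to $H_2(W_i)/\tor$. Then $\Lambda\subseteq L_i\subseteq\Lambda^*$, and $L_i$ has an orthonormal basis by Donaldson's theorem.

The inclusion $L_i\subseteq\Lambda^*$ is induced by $H_2(W_i)\to H_2(W_i,U_i)\cong H_2(X,Y)$. By the sequence of the pair $(W_i,U_i)$, if $x\in L_i$ then $\partial x\in H_1(Y)$ maps to zero in $H_1(U_i)$. If $x\in L_1\cap L_2$, then \eqref{eq:MV} gives $\partial x=0$, and so $x\in\Lambda$ by \eqref{eq:exact}.
\end{proof}

\section{The homology class of the regular fiber}\label{sec:homology}

We recall the usual presentation of $T$. Let $\{v^*\}$ be the basis of $\Lambda^*$ dual to the vertices, and let $f=[\nu^*]\in T$, which is the class of a regular fiber. Each vertex gives one relation among the $[v^*]$. Along the $j$th leg $v_1,\dots,v_h$ these relations read
\[
[v_{i-1}^*]+a_i[v_i^*]+[v_{i+1}^*]=0,\qquad\text{where }v_0^*=\nu^*\text{ and }v_{h+1}^*=0.
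\]
Up to alternating signs this is the continued fraction recursion. Solving from the outer end expresses each $[v_i^*]$ as a multiple of $y_j=(-1)^h[v_h^*]$, with $[v_1^*]=-q_jy_j$ and $f=p_jy_j$. Adding the relation at $\nu$, we obtain
\begin{equation}\label{eq:pres}
T=\Big\langle f,y_1,\dots,y_k\ \Big|\ p_1y_1=\dots=p_ky_k=f,\ \ \sum_jq_jy_j=ef\Big\rangle.
\end{equation}

\begin{lemma}\label{lem:fiber}
If $T$ is a direct double, then $w_0/\eps\in\Lambda$ and $\eps=\frac1m$.
\end{lemma}

\begin{proof}
The subgroup $mT$ is generated by the elements $my_j=\frac{m}{p_j}f$. The integers $\frac m{p_j}$ have greatest common divisor $1$, so $mT=\langle f\rangle$. But $T\cong G\oplus G$ gives $mT\cong mG\oplus mG$, which is cyclic only if it is trivial. Hence $f=0$, that is, $\nu^*\in\Lambda$.

Since $w_0$ is orthogonal to the legs and $w_0\cdot\nu=\eps$, we have
\[
\nu^*=\frac{w_0}{\eps}=\frac1\eps(\nu-w_1-\dots-w_k).
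\]
The coefficient of $\nu$ here is $\frac1\eps$, and by \eqref{eq:coeff} that of the $j$th leading vertex is $-\frac1\eps\cdot\frac{q_j}{p_j}$. These are integers, so $\frac1\eps$ is an integer divisible by every $p_j$, and hence by $m$. As $m\eps$ is also a positive integer, $m\eps=1$.
\end{proof}

\section{The obstruction to smooth embeddings}\label{sec:obstruction}

In this section we prove \eqref{eq:key} and deduce Theorem~\ref{thm:part}. We first treat a single leg.

\begin{lemma}\label{lem:chain}
Let $v_1,\dots,v_h$ be a linear chain with leading dual vector $w$. Let $x$ be a vector in its rational span with $x\cdot v_i\in\Z$ for all $i$. Then $x\cdot w\le\norm x$, with equality only if $x=0$ or $x=w$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $w'$ be the leading dual vector of $v_2,\dots,v_h$. Decompose $x$ orthogonally as $x=tw+x'$, with $t\in\Q$ and $x'$ in the span of $v_2,\dots,v_h$. For $i\ge2$ we have $x'\cdot v_i=x\cdot v_i\in\Z$, so the inductive hypothesis applies to $\pm x'$ and gives $|x'\cdot w'|\le\norm{x'}$. Moreover $t+x'\cdot w'=x\cdot v_1$ is an integer. Therefore
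\[
t(1-t)\le\dist(t,\Z)\le|x'\cdot w'|\le\norm{x'},
\]
where the first inequality holds for every real $t$. By \eqref{eq:coeff} the number $\rho=\norm w$ lies strictly between $0$ and $1$, so
\[
\norm x-x\cdot w=\norm{x'}-\rho\,t(1-t)\ge(1-\rho)\norm{x'}\ge0.
\]
If the left side vanishes, then $x'=0$, and then $t(1-t)=0$.
\end{proof}

Summing over the legs gives the inequality for the whole lattice.

\begin{prop}\label{prop:key}
Suppose that $T$ is a direct double. Then $x\cdot\nu\le\norm x$ for every $x\in\Lambda^*$, with equality only if $x=w_C$ for some $C\subseteq\{0,\dots,k\}$.
\end{prop}

\begin{proof}
Let $x_j$ be the component of $x$ in $V_j$. Then
\[
\norm x-x\cdot\nu=\sum_{j=0}^k\big(\norm{x_j}-x_j\cdot w_j\big).
\]
It suffices to show that the $j$th term is non-negative and vanishes only if $x_j\in\{0,w_j\}$. For $j\ge1$ this is Lemma~\ref{lem:chain}, since $x_j$ has the same pairings with the $j$th leg as $x$. For $j=0$ we have $x_0=tw_0$, where $t=x\cdot w_0/\eps$ is an integer by Lemma~\ref{lem:fiber}. The term is then $\eps(t^2-t)$, which has the required property.
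\end{proof}

\thmpart*

\begin{proof}
By Section~\ref{sec:splitting} the group $T$ is a direct double, so Lemma~\ref{lem:fiber} and Proposition~\ref{prop:key} apply. Let $L$ be one of the lattices $L_1,L_2$ of Proposition~\ref{prop:lattices}. Take an orthonormal basis $u_1,\dots,u_n$ of $L$, with signs chosen so that the integers $u_i\cdot\nu$ are non-negative. By Proposition~\ref{prop:key} each of them is $0$ or $1$. Since $\norm\nu=e$, we may reorder the basis so that
\[
\nu=u_1+\dots+u_e.
\]
For $i\le e$ we have $u_i\cdot\nu=1=\norm{u_i}$, so $u_i=w_{C_i}$ for some set $C_i$ of weight $1$. The $w_j$ are linearly independent, so comparison with \eqref{eq:nu} shows that $C_1,\dots,C_e$ partition $\{0,\dots,k\}$. Now delete the index $0$, which has weight $\eps=\frac1m<1$. What remains is a partition of $\{1,\dots,k\}$ into $e$ non-empty classes satisfying (a) and (b). Let $P_1$ and $P_2$ be the partitions obtained from $L_1$ and $L_2$. Note that $w_C\in L_i$ for each complementary class $C$ of $P_i$.

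Suppose that a set $H$ violates (c). Then so does its complement in $\{1,\dots,k\}$, so we may assume that $H$ is a union of complementary classes of $P_1$. Its weight is an integer, so it is also a union of complementary classes of $P_2$. Hence $w_H\in L_1\cap L_2=\Lambda$. But for $j\in H$, the coefficient of the $j$th leading vertex in $w_H$ is $q_j/p_j\notin\Z$, by \eqref{eq:coeff}. This contradiction proves (c).
\end{proof}

\section{Applications to the range $e\ge\frac k2$}\label{sec:applications}

Suppose that $Y$ embeds smoothly in $S^4$, and let $P_1$ and $P_2$ be the partitions given by Theorem~\ref{thm:part}. Return the index $0$, of weight $\rho_0=\frac1m$, to the non-complementary class of each. Let $\Delta$ be the bipartite multigraph with the $e$ classes of $P_1$ on one side and the $e$ classes of $P_2$ on the other. For each $j\in\{0,\dots,k\}$ it has one edge, labelled $\rho_j$, joining the two classes which contain $j$. We use two properties of $\Delta$.
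\begin{itemize}
\item The labels lie strictly between $0$ and $1$, and sum to $1$ at each vertex. Hence every vertex has degree at least two. Along a path through vertices of degree two, the labels alternate between some $\alpha$ and $1-\alpha$.
\item The graph $\Delta$ is connected. Every vertex meets an edge $j\ge1$, so if there were several components, the indices $j\ge1$ in one of them would violate (c).
\end{itemize}

\thmbound*

\begin{proof}
Suppose that $Y$ embeds. Counting the edges of $\Delta$ from either side gives $k+1\ge2e$. If equality holds, then every vertex has degree two. So $\Delta$ is a cycle of length $2e$ whose labels alternate between $\frac1m$ and $\frac{m-1}m$. Discarding the edge $0$ leaves $e$ labels $\frac{m-1}{m}$ and $e-1$ labels $\frac1m$, so $Y$ has the stated form with $a=m$. The converse is part of Proposition~\ref{prop:embed} below.
\end{proof}

\thmhalf*

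\begin{proof}
Now $\Delta$ has $2e+1$ edges, so each side has one vertex of degree three and all other vertices have degree two. Call the two vertices of degree three $A$ and $B$. Leave $A$ along any edge and continue until reaching $A$ or $B$. A path returning to $A$ would have even length. Its first and last labels would then sum to $1$, leaving nothing for the third edge at $A$. So all three paths end at $B$. They have odd length, and by connectedness they make up all of $\Delta$. Their labels are
\[
\alpha,1-\alpha,\dots,\alpha;\qquad\beta,1-\beta,\dots,\beta;\qquad\gamma,1-\gamma,\dots,\gamma,
\]
where $\alpha+\beta+\gamma=1$.

We may assume that the edge $0$ lies on the third path. Every label is at least $\frac1m$, so $1-\gamma=\alpha+\beta>\frac1m$, and therefore $\gamma=\frac1m$. Write $\alpha=\frac qp$ and $\beta=\frac sr$ in lowest terms. Then $p$ and $r$ divide $m$, and $\frac qp+\frac sr=1-\frac1m$, so $m=\lcm(p,r)$.

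Suppose that a prime $\ell$ divides both $p$ and $r$. Each $p_j$ is one of $p$, $r$ and $m$, so $\ell$ divides every $p_j$ and no $q_j$. By \eqref{eq:pres}, $T/\ell T\cong(\Z/\ell\Z)^{k-1}$. This is impossible, as $T$ is a direct double and $k-1$ is odd. Hence $m=pr$, and discarding the edge $0$ gives the stated form. The converse is part of Proposition~\ref{prop:embed}.
\end{proof}

\section{Constructing the embeddings}\label{sec:embeddings}

It remains to embed the two families. We use the \emph{fiber sum} of oriented Seifert fibered spaces: remove a fibered neighbourhood of a regular fiber from each, and glue the boundary tori, matching fibers with fibers and meridians with meridians. This takes the connected sum of the bases, adds the central weights and concatenates the lists of fractions.

\begin{prop}\label{prop:embed}
The spaces displayed in Theorem~\ref{thm:bound}, and those displayed in Theorem~\ref{thm:half} with $n_3=0$, embed smoothly in $S^4$.
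\end{prop}

\begin{proof}
Let $Y_0$ be $S^2(1;\frac a{a-1})$ in the first case and $S^2(1;\frac pq,\frac rs)$ in the second. It is a union of two solid tori, and $|H_1(Y_0)|$ equals $a(1-\frac{a-1}{a})=1$ or $pr(1-\frac qp-\frac sr)=1$ respectively. So $Y_0\cong S^3$, and it suffices to embed the given space in $Y_0\times\R\subset S^4$.

The Seifert fibration gives a map $\pi\colon Y_0\times\R\to S^2\times\R$. This is a circle bundle away from the vertical lines through the cone points. If a closed surface in $S^2\times\R$ is horizontal near these lines, then its preimage is a smooth Seifert fibered hypersurface. We use three kinds of surface.
\begin{enumerate}[(i)]
\item The sphere $S^2\times\{0\}$. Its preimage is $Y_0$.
\item The sphere $\partial(D\times I)$ with corners rounded, where $I\subset(0,\infty)$ is a compact interval and $D$ is a small disk about a cone point with fraction $\frac bc$. Its preimage is the double of the fibered solid torus over $D$, namely $S^2(0;-\frac bc,\frac bc)=S^2(1;\frac b{b-c},\frac bc)$.
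\item A copy of $F$ inside a small ball in $S^2\times(0,\infty)$ which misses the vertical lines. Its preimage is $F\times S^1=F(0;\,)$.
\end{enumerate}
Take the sphere (i) and one surface of type (iii). In the first case add $e-1$ spheres of type (ii) for $\frac a{a-1}$. In the second case add $n_1$ such spheres for $\frac pq$ and $n_2$ for $\frac rs$. Choose the balls in (ii) and (iii) to be pairwise disjoint.

Join each surface of type (ii) or (iii) to $S^2\times\{0\}$ by a thin tube. Choose the solid tubes to be disjoint, to miss the vertical lines, and to meet the surfaces only at their ends. The bundle is trivial over a solid tube $D^2\times[0,1]$. So adding a tube changes the preimage by replacing $D^2\times\{0,1\}\times S^1$ with $\partial D^2\times[0,1]\times S^1$, which is a fiber sum. The orientations of the summands in (ii) and (iii) do not matter, since reversing them leaves their Seifert invariants unchanged. The preimage of the resulting connected surface is therefore the required space.
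\end{proof}

\end{document}
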